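\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\z}{\mathbb Z}

\title[A short proof of large deviations for maximum local time]
{A short proof of the large deviations for maximum local time
of simple random walk in dimensions $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zheng determined the sharp asymptotics of both tails of the maximum
local time of simple random walk on $\z^d$, $d\ge3$. We give a short proof
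that treats the two tails, in discrete and in continuous time, all at once. It
includes the discrete-time lower bound for downward deviations, which was the
subject of a separate paper. The main step is a correlation inequality, proved
by deleting one loop from the path: the first $k$ sites found by the walk are
at least as likely to all have total local time at most $b$ as they would be
if these local times were independent.
\end{abstract}

\maketitle

\section{Introduction}

How much time a random walk spends at its most visited site is an old
question. For simple random walk in dimensions $d\ge3$, Erd\H os and
Taylor~\cite{ET} showed that the answer grows like a constant times the
logarithm of the elapsed time. The problem was taken further by
R\'ev\'esz~\cite{Revesz}, and by Cs\'aki, F\"oldes, R\'ev\'esz, Rosen and
Shi~\cite{CFRRS}, who replaced single sites by translates of a finite set.
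Jego~\cite{Jego} found the fluctuations of the maximum for the continuous-time
walk stopped on leaving a large box.

The large deviations were obtained recently by Li and Zheng in two papers. The
first~\cite{LZ1} covers upward deviations, downward deviations in continuous
time, and the upper bound for downward deviations in discrete time. The
second~\cite{LZ2} supplies the remaining lower bound by developing a theory of
loop-pruned random walks. The purpose of this note is to derive all of these
asymptotics from one elementary argument.

Fix $d\ge3$. Let $(S_n)_{n\ge0}$ be simple random walk on $\z^d$ started at
$0$, and let $(Y_t)_{t\ge0}$ be its continuous-time version with jump rate
$1$. Their maximum local times are
\[
\xi^*(n):=\max_{x\in\z^d}\sum_{j=0}^n\mathbf 1_{\{S_j=x\}},
\qquad
\ell^*(t):=\max_{x\in\z^d}\int_0^t\mathbf 1_{\{Y_s=x\}}\,ds .
\]
Put
\[
\gamma:=\p(S_n\ne0\text{ for all }n\ge1)\in(0,1),
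\qquad
\alpha:=-1/\log(1-\gamma).
\]
The typical values of $\xi^*(n)$ and $\ell^*(t)$ are then $\alpha\log n$ and
$\gamma^{-1}\log t$.

\subsection{Main results}

The first two theorems are due to Li and Zheng. They consist of
\cite[Theorems~1.1 and~1.2]{LZ1} together with \cite[Theorem~1.1]{LZ2}, which
is the lower bound in \eqref{eq:DDd}.

\begin{theorem}[Upward deviations]\label{thm:up}
Let $\beta>1$ and $u\in\mathbb R$. As $t,n\to\infty$,
\begin{align}
\p\bigl(\ell^*(t)>\beta\gamma^{-1}\log t+u\bigr)
&=(1+o(1))\,\gamma e^{-\gamma u}t^{1-\beta},\\
\p\bigl(\xi^*(n)>\beta\alpha\log n+u\bigr)
&=(1+o(1))\,\gamma n(1-\gamma)^{\lfloor\beta\alpha\log n+u\rfloor}.
\end{align}
\end{theorem}

\begin{theorem}[Downward deviations]\label{thm:down}
Let $0<\beta\le1$ and $u\in\mathbb R$. As $t,n\to\infty$,
\begin{align}
\p\bigl(\ell^*(t)\le\beta\gamma^{-1}\log t+u\bigr)
&=\exp\bigl\{-(1+o(1))\,\gamma e^{-\gamma u}t^{1-\beta}\bigr\},\\
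\p\bigl(\xi^*(n)\le\beta\alpha\log n+u\bigr)
&=\exp\bigl\{-(1+o(1))\,\gamma n
(1-\gamma)^{\lfloor\beta\alpha\log n+u\rfloor}\bigr\}.\label{eq:DDd}
\end{align}
\end{theorem}

In \cite{LZ1} the quantity $n(1-\gamma)^{\lfloor\beta\alpha\log n+u\rfloor}$
is also written as $c_{\beta,n,u}(1-\gamma)^un^{1-\beta}$. We obtain both
theorems as special cases of the following estimate, in which the level need
not be logarithmic.

\begin{theorem}[General levels]\label{thm:general}
As $b\to\infty$ and $t/b^2\to\infty$,
\[
-\log\p\bigl(\ell^*(t)\le b\bigr)=(1+o(1))\,\gamma t e^{-\gamma b}.
\]
As $b\to\infty$ through the integers and $n/b^2\to\infty$,
\[
-\log\p\bigl(\xi^*(n)\le b\bigr)=(1+o(1))\,\gamma n(1-\gamma)^b.
\]
\end{theorem}

\begin{remark}[Gumbel fluctuations and moderate deviations]
The case $\beta=1$ of Theorem~\ref{thm:down} is the Gumbel limit for
$\ell^*(t)-\gamma^{-1}\log t$ and its lattice analogue. The moderate
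deviations noted in \cite{LZ1,LZ2} are the cases $b=\gamma^{-1}\log t\pm a_t$
and $b=\lfloor\alpha\log n\pm a_n\rfloor$ of Theorem~\ref{thm:general}, where
$a_t\to\infty$ and $a_t=o(\log t)$.
\end{remark}

Here is the idea of the proof. Call a site \emph{thick} if its total local
time exceeds $b$, and let $p_b$ be the probability that the origin is thick.
List the visited sites in the order of their discovery. If the $k$-th site is
thick, delete the loop during which it collects its first $b$ units of local
time. What remains is an unconditioned random walk, and no local time has
increased. It follows that, with probability at least $(1-p_b)^k$, none of the
first $k$ sites is thick (Proposition~\ref{prop:key}). Since the walk is
exponentially unlikely to discover more than $(\gamma+\varepsilon)n$ sites by
time $n$, this bounds from below the probability that the maximum is at most
$b$. This step replaces both the forcing and conditioning argument of
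\cite{LZ1} and the loop-pruning construction of \cite{LZ2}. The upper bound
comes from independent time blocks. We take their length polynomial in $b$, so
that a crude sum over pairs of sites does the work of the multiscale
second-moment estimate of \cite{LZ1}.

Several ingredients have been used before. Deleting loops to bound a
probability from below is the basis of \cite{LZ2}, where all loops from a
fixed finite family are pruned and then reinserted. It is also the basis of
the method of Hara, Slade and Sokal~\cite{HSS} for the connective constant
$\mu$ of self-avoiding walk. Indeed, for $b=1$ in discrete time,
Proposition~\ref{prop:key} recovers their bound $\mu\ge2d\gamma$. The
induction in its proof has the form familiar from the lopsided Lov\'asz local
lemma~\cite{ES}. Independent blocks appear in \cite{ET,CFRRS,LZ1}, and the use
of the two-point formula of \cite{CFRRS} to rule out pairs of thick sites
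follows \cite{LZ1}. The only random walk estimate that we quote without proof
is the heat-kernel bound \eqref{eq:heat}.

Section~\ref{sec:prelim} sets up a common notation for the two walks and
proves three standard estimates. The theorems are proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $X_t:=S_{N_t}$ for $t\ge0$, where either $N_t=\lfloor t\rfloor$ (the
\emph{discrete case}) or $N$ is a rate-$1$ Poisson process independent of $S$
(the \emph{continuous case}). For $t\in[0,\infty]$, set
\[
L(t,x):=\int_0^t\mathbf 1_{\{X_s=x\}}\,ds,
\qquad
L^*(t):=\sup_{x\in\z^d}L(t,x).
\]
Thus $L^*(n+1)=\xi^*(n)$ in the discrete case and $L^*(t)=\ell^*(t)$ in the
continuous case. A \emph{level} is a positive integer in the discrete case and
a positive real number in the continuous case. In the discrete case, all
stopping times below are integer-valued, so the strong Markov property of $X$
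at these times is that of $S$. We write $X[s,t]$ for the set of sites visited
during $[s,t]$. Constants $c,C\in(0,\infty)$ may change from line to line, and
depend only on $d$ unless stated otherwise.

\subsection{Return and range estimates}

The local central limit theorem (see \cite[Chapter~2]{LL}) gives, in both
cases,
\begin{equation}\label{eq:heat}
\p(X_s=0)\le Cs^{-d/2},\qquad s\ge1.
\end{equation}
For $v\ge1$, the probability that $X$ is at $0$ at some time in $[v,\infty)$
is at most $\sum_{j\ge\lfloor v\rfloor}\p(S_j=0)$ in the discrete case. In the
continuous case it is at most $\int_v^\infty\p(X_s=0)\,ds$, because the first
such time is followed by a stay at $0$ of mean length $1$. Since $d\ge3$, and
since the following bound is trivial for $v<1$,
\begin{equation}\label{eq:late}
\p\bigl(0\in X[v,\infty)\bigr)\le Cv^{-1/2},\qquad v>0.
\end{equation}

Let $R_n:=\#X[0,n]$. As observed by Dvoretzky and Erd\H os~\cite{DE},
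reversing the order of the first $j$ increments shows that
\begin{equation}\label{eq:new}
\gamma_j:=\p\bigl(S_j\notin\{S_0,\dots,S_{j-1}\}\bigr)
=\p(S_i\ne0\text{ for }1\le i\le j)\ \downarrow\ \gamma
\qquad\text{as }j\to\infty.
\end{equation}
We need only a rough bound on the upper tail of $R_n$; see \cite{HK} for its
large deviations.

\begin{lemma}\label{lem:range}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all large
integers $n$,
\[
\p\bigl(R_n>(\gamma+\varepsilon)n\bigr)\le e^{-c_\varepsilon n}.
\]
\end{lemma}

\begin{proof}
We have $\e[R_m]=\e\bigl[\sum_{j=0}^{N_m}\gamma_j\bigr]$ and $\e[N_m]=m$ for
integers $m$. By \eqref{eq:new}, we may therefore fix $m$ with
$\e[R_m]\le(\gamma+\varepsilon/2)m$. Now
\[
R_n\le\sum_{i=1}^{\lceil n/m\rceil}\#X[(i-1)m,im].
\]
The summands are independent copies of $R_m$, which has finite exponential
moments because $R_m\le N_m+1$. Chernoff's bound gives the claim.
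\end{proof}

\subsection{Local-time tails}

Suppose that the number of visits of $S$ to a set is geometric on
$\{1,2,\dots\}$ with success probability $\theta$. A geometric sum of
independent $\mathrm{Exp}(1)$ variables is exponential, so the total time that
$X$ spends in this set exceeds a level $b$ with probability
\begin{equation}\label{eq:phi}
\varphi(\theta)^b,\qquad\text{where}\quad
\varphi(\theta):=
\begin{cases}
1-\theta&\text{in the discrete case},\\
e^{-\theta}&\text{in the continuous case}.
\end{cases}
\end{equation}
For the set $\{0\}$ we have $\theta=\gamma$, and hence
\[
p_b:=\p\bigl(L(\infty,0)>b\bigr)=\varphi(\gamma)^b.
\]
The next lemma rests on \cite[Eq.~(4.1)]{CFRRS}, whose short derivation we
include.

\begin{lemma}\label{lem:two}
For all levels $b$ and all distinct $x,y\in\z^d$,
\[
\p\bigl(L(\infty,x)>b,\ L(\infty,y)>b\bigr)\le e^{-cb}p_b.
\]
\end{lemma}

\begin{proof}
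The reflection $z\mapsto x+y-z$ exchanges $x$ and $y$. So, for the walk
started at either point, the probability $h$ of hitting the other point and
the probability $\theta$ of never returning to $\{x,y\}$ do not depend on
which point is chosen. The number of visits of this walk to $\{x,y\}$ is
therefore geometric with success probability $\theta$. Its mean is
$1/\gamma+h/\gamma$, so $\theta=\gamma/(1+h)$.

To reach $y$ from $x$, the walk must be at a neighbour of $y$ first. From any
neighbour it hits $y$ with probability $1-\gamma$, by symmetry and the
definition of $\gamma$. Thus $h\le1-\gamma$ and
$\theta\ge\theta_0:=\gamma/(2-\gamma)$. On the event in the lemma, $X$ spends
more than $2b$ units of time in $\{x,y\}$. By \eqref{eq:phi} and the strong
Markov property at the hitting time of $\{x,y\}$, this has probability at most
$\varphi(\theta_0)^{2b}$. Finally, $\varphi(\theta_0)^2<\varphi(\gamma)$ in
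both cases, since
\[
(1-\theta_0)^2=(1-\gamma)(1-\theta_0^2)<1-\gamma
\qquad\text{and}\qquad 2\theta_0>\gamma.\qedhere
\]
\end{proof}

We also need to know that a thick site usually becomes thick quickly. Related
estimates are \cite[Lemma~2.2]{CFRRS} and \cite[Lemma~3.2]{LZ1}.

\begin{lemma}\label{lem:quick}
For all levels $b\ge1$ and all $r>0$,
\[
\p\bigl(L(r,0)>b\bigr)\ge\bigl(1-Cbr^{-1/2}\bigr)p_b.
\]
\end{lemma}

\begin{proof}
For a level $a$, let $\sigma_a:=\inf\{t\ge0:L(t,0)>a\}$. In the discrete case
this is the time of the $a$-th return to $0$. We have
$\p(\sigma_a<\infty)=p_a$, and on this event $X_{\sigma_a}=0$ and
$L(\sigma_a,0)=a$.

Take $k:=\lceil b\rceil$ and $a:=b/k\le1$; in the discrete case $a=1$. Let $Z$
have the law of $\sigma_a$ given $\sigma_a<\infty$. By \eqref{eq:late},
\[
\p(Z\ge v)\le\p\bigl(0\in X[v,\infty)\bigr)/p_1\le Cv^{-1/2},
\]
and integrating over $v\in(0,r)$ gives $\e[Z\wedge r]\le Cr^{1/2}$. By the
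strong Markov property at $\sigma_a,\sigma_{2a},\dots$, the law of $\sigma_b$
given $\sigma_b<\infty$ is that of a sum of independent copies
$Z_1,\dots,Z_k$ of $Z$. Markov's inequality yields
\[
\p(\sigma_b\ge r\mid\sigma_b<\infty)
=\p\Bigl(\sum_{i=1}^k(Z_i\wedge r)\ge r\Bigr)\le Cbr^{-1/2}.
\]
Since $L(r,0)>b$ on $\{\sigma_b<r\}$, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm:up}--\ref{thm:general}}\label{sec:proof}

In this section, limits are taken along an arbitrary sequence of integers $n$
and levels $b$ such that $b\to\infty$ and $n/b^2\to\infty$. We shall prove
that
\begin{equation}\label{eq:main}
\p\bigl(L^*(n)\le b\bigr)=\exp\bigl\{-(1+o(1))\,\gamma np_b\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:up}--\ref{thm:general} assuming
\eqref{eq:main}]
Theorem~\ref{thm:general} follows because $\xi^*(n)=L^*(n+1)$ in the discrete
case, and $L^*(\lfloor t\rfloor)\le\ell^*(t)\le L^*(\lceil t\rceil)$ in the
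continuous case. For $\beta>0$, apply it with
\[
b=\beta\gamma^{-1}\log t+u
\qquad\text{or}\qquad
b=\lfloor\beta\alpha\log n+u\rfloor.
\]
For the first choice, $te^{-\gamma b}=e^{-\gamma u}t^{1-\beta}$. For the
second, $n(1-\gamma)^b$ is of order $n^{1-\beta}$, and the rounding does not
change the event because $\xi^*(n)$ is an integer. When $\beta\le1$ we obtain
Theorem~\ref{thm:down}. When $\beta>1$ both quantities tend to $0$, and
Theorem~\ref{thm:up} follows from $1-e^{-z}\sim z$ as $z\to0$.
\end{proof}

\subsection{Upper bound}

We cut time into blocks of length
\[
m:=\bigl\lfloor\min\{b^3,b\sqrt n\}\bigr\rfloor,
\qquad\text{so that}\quad
m\le b^3,\quad m/b^2\to\infty,\quad n/m\to\infty.
\]

\begin{proposition}\label{prop:block}
We have $\p\bigl(L^*(m)>b\bigr)\ge(1-o(1))\,\gamma mp_b$.
\end{proposition}

\begin{proof}[Proof of the upper bound in \eqref{eq:main} assuming
Proposition~\ref{prop:block}]
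The maximum local times accumulated during the intervals $[(i-1)m,im]$,
$1\le i\le\lfloor n/m\rfloor$, are independent copies of $L^*(m)$, and none of
them exceeds $L^*(n)$. Therefore
\[
\p\bigl(L^*(n)\le b\bigr)
\le\bigl(1-\p(L^*(m)>b)\bigr)^{\lfloor n/m\rfloor}
\le\exp\bigl\{-(1-o(1))\,\gamma np_b\bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $r:=\lceil b\sqrt m\rceil$, so that $r/b^2\to\infty$ and $r/m\to0$. Put
$E_x:=\{L(m,x)>b\}$. By the strong Markov property at the first visit to $x$
and Lemma~\ref{lem:quick}, uniformly in $x$,
\[
\p(E_x)\ge\p\bigl(x\in X[0,m-r]\bigr)\,\p\bigl(L(r,0)>b\bigr)
\ge(1-o(1))\,p_b\,\p\bigl(x\in X[0,m-r]\bigr).
\]
The box $Q:=[-m,m]^d\cap\z^d$ contains $S_1,\dots,S_m$. Counting only the new
sites found in these steps, and using \eqref{eq:new} and the law of large
numbers for $N$, we get
\[
\sum_{x\in Q}\p\bigl(x\in X[0,m-r]\bigr)
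\ge\sum_{j=1}^m\gamma_j\,\p(N_{m-r}\ge j)
\ge\gamma\,\e[N_{m-r}\wedge m]=(1-o(1))\,\gamma m.
\]
Bonferroni's inequality and Lemma~\ref{lem:two} now give
\begin{align*}
\p\bigl(L^*(m)>b\bigr)
&\ge\sum_{x\in Q}\p(E_x)-\sum_{x,y\in Q,\ x\ne y}\p(E_x\cap E_y)\\
&\ge(1-o(1))\,\gamma mp_b-(2m+1)^{2d}e^{-cb}p_b.
\end{align*}
The last term is $o(p_b)$ because $m\le b^3$.
\end{proof}

\subsection{Lower bound}

Let $x_1=0,x_2,x_3,\dots$ be the distinct sites visited by $X$, in the order
of their first visits, and let $\tau_k$ be the time of the first visit to
$x_k$. Each $\tau_k$ is an almost surely finite stopping time. Define
\[
G_k:=\bigl\{L(\infty,x_j)\le b\text{ for all }1\le j\le k\bigr\},
\qquad k\ge0.
\]

\begin{proposition}\label{prop:key}
For every level $b$ and every integer $k\ge0$, we have
$\p(G_k)\ge(1-p_b)^k$.
\end{proposition}

\begin{proof}[Proof of the lower bound in \eqref{eq:main} assuming
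Proposition~\ref{prop:key}]
Fix $\varepsilon>0$ and let $k:=\lceil(\gamma+\varepsilon)n\rceil$. If $G_k$
occurs and $R_n\le k$, then $L^*(n)\le b$. Since $p_b\to0$, we eventually have
$(1-p_b)^k\ge e^{-c_\varepsilon n/2}$, with $c_\varepsilon$ as in
Lemma~\ref{lem:range}. Hence, eventually,
\[
\p\bigl(L^*(n)\le b\bigr)\ge(1-p_b)^k-e^{-c_\varepsilon n}
\ge(1-p_b)^k\bigl(1-e^{-c_\varepsilon n/2}\bigr).
\]
Moreover $e^{-c_\varepsilon n/2}=o(p_b)$, because $p_b=\varphi(\gamma)^b$ and
$b=o(n)$. Taking logarithms,
\[
-\log\p\bigl(L^*(n)\le b\bigr)\le(\gamma+\varepsilon+o(1))\,np_b.
\]
Letting $\varepsilon\downarrow0$ gives the lower bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}
Fix $k\ge1$, and set
\[
\rho:=\inf\{t\ge\tau_k:L(t,x_k)>b\},
\qquad
H:=\{\rho<\infty\}=\{L(\infty,x_k)>b\}.
\]
Then $\rho$ is a stopping time; in the discrete case it is the time of the
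$b$-th return to $x_k$. On $H$ we have $X_\rho=x_k=X_{\tau_k}$, so we may
delete the loop between $\tau_k$ and $\rho$:
\[
X'_t:=
\begin{cases}
X_t,&t\le\tau_k,\\
X_{\rho+t-\tau_k},&t\ge\tau_k.
\end{cases}
\]

We claim that the law of $X'$ given $H$ is the unconditional law of $X$. Write
$U:=(X_t)_{0\le t\le\tau_k}$ and, on $H$, $V:=(X_{\rho+t}-x_k)_{t\ge0}$. Let
$f$ and $g$ be bounded measurable functions. Apply the strong Markov property
first at $\rho$ and then at $\tau_k$. Since $L(\tau_k,x_k)=0$, we get
\[
\e\bigl[f(U)\mathbf 1_H\,g(V)\bigr]
=\e\bigl[f(U)\mathbf 1_H\bigr]\,\e[g(X)]
=p_b\,\e[f(U)]\,\e[g(X)].
\]
Thus $\p(H)=p_b$ and, given $H$, the path $X'$ consists of an unconditioned
walk run up to $\tau_k$, followed by an independent walk. By the strong Markov
property at $\tau_k$, such a path has the law of $X$. This proves the claim.

On $H$, the paths $X$ and $X'$ agree up to time $\tau_k$, so they have the
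same first $k-1$ sites. The total local time of $X'$ at any site is at most
that of $X$. Consequently, if $X$ satisfies the condition defining $G_{k-1}$,
then so does $X'$. By the claim,
\[
\p(G_{k-1}\mid H)\le\p(X'\in G_{k-1}\mid H)=\p(G_{k-1}).
\]
Since $G_k=G_{k-1}\setminus H$, we conclude that
\[
\p(G_k)=\p(G_{k-1})-p_b\,\p(G_{k-1}\mid H)\ge(1-p_b)\,\p(G_{k-1}).
\]
The proposition follows by induction from $\p(G_0)=1$.
\end{proof}

\end{document}
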